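\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Antieau's non-algebraic classes and the extension of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Antieau's theorem that the cycle classes have index $2$ in
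$\Hoh^4(\B(\SL_8/\mu_2),\ZZ)$ and index $3$ in $\Hoh^4(\B(\SL_9/\mu_3),\ZZ)$, and of its analogue
at every prime $\ell$. A cycle on $\B(\SL_n/\mu_\ell)$ extends to $\B(\GL_n/\mu_\ell)$ by taking its
closure, while the class $c_2$ does not extend. The proof needs neither Riemann--Roch nor
generators of the representation ring.
\end{abstract}

\maketitle

\section{Introduction}

The integral Hodge conjecture asks whether every integral Hodge class on a smooth projective
complex variety is the class of an algebraic cycle. Atiyah and Hirzebruch~\cite{AH} disproved it
with torsion classes on varieties that approximate classifying spaces, and Colliot-Th\'el\`ene and
Szamuely~\cite{CS} carried their examples over to the integral Tate conjecture. Pirutka and
Yagita~\cite{PY} and Kameko~\cite{Ka1} then found non-torsion examples over finite fields. Each of
these constructions starts from a group $G$ for which the cycle class map
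\[
  \cl\colon\CH^2(\B G)\longrightarrow\Hoh^4(\B G,\ZZ)
\]
on Totaro's Chow group~\cite{To} is not surjective.

Antieau~\cite[Theorem~1.1]{An} determined the image of this map for $\SL_8/\mu_2$ and
$\SL_9/\mu_3$. Our aim is to give a simpler proof of his theorem, which consists of the cases
$(n,\ell)=(8,2)$ and $(9,3)$ of the following statement. Here $c_i$ is the $i$th Chern class of the
standard representation $V$ of $\GL_n$ or $\SL_n$.

\begin{theorem}\label{thm:main}
Let $\ell$ be a prime, and let $n$ be a positive multiple of $\ell^2$, divisible by $8$ if
$\ell=2$. Let $G=\SL_n/\mu_\ell$ over $\CC$. Then pullback identifies $\Hoh^4(\B G,\ZZ)$ with
$\Hoh^4(\B\SL_n,\ZZ)=\ZZ\cdot c_2$, and the image of $\cl\colon\CH^2(\B G)\to\Hoh^4(\B G,\ZZ)$ is
$\ZZ\cdot\ell c_2$.
\end{theorem}

The statement is known in this generality. For odd $\ell$ and $n=\ell^2$ it was conjectured
in~\cite{An} and proved independently by Kameko~\cite{Ka2} and Tripathy~\cite{Tr}, and Tripathy
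treats all $n$. Before that, Bermudez and Ruozzi~\cite[\S4]{BR} had computed the corresponding
groups of invariant quadratic forms and of Dynkin indices in their work on cohomological invariants.

The proofs in~\cite{An,Ka2,Tr} share one plan. They quote the theorem, a consequence of
Riemann--Roch without denominators, that $\CH^2(\B G)$ is generated by Chern classes of
representations. They then find generators of the representation ring and show that the second
Chern class of each is divisible by $\ell$. Antieau does this by computer, while Kameko and
Tripathy use products of exterior powers and Lucas' theorem. In~\cite{BR} the divisibility is
quoted from~\cite[Part~2, Lemma~11.4]{GMS}. Finally, to identify $\Hoh^4(\B G,\ZZ)$, the three
proofs rely on an earlier computation of $\Hoh^5(\B G,\ZZ)$ or of
$\Hoh^4(\B\mathrm{PGL}_\ell,\ZZ)$.

We need none of these steps. The space $\B G$ is open in a line bundle over $\B(\GL_n/\mu_\ell)$.
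Cycles extend from an open set, so every cycle class comes from $\Hoh^4(\B(\GL_n/\mu_\ell),\ZZ)$.
Divisibility by $\ell$ is then read off from one coefficient of a quadratic polynomial in two
variables. The group $\Hoh^4(\B G,\ZZ)$ is found by restricting to one copy of $\Gm$. Apart from
the definitions and formal properties of cycle classes and Chern classes, we use only the Serre
spectral sequence and the cohomology of the classifying spaces of $\GL_n$, $\SL_n$ and tori.

Several of the ingredients come from elsewhere. Laackman and Merkurjev~\cite{LM} and
Merkurjev~\cite{Me} embed a semisimple group in a reductive one, as $\SL_n/\mu_\ell$ embeds in
$\GL_n/\mu_\ell$, and determine which degree $3$ invariants extend. The congruence in
Proposition~\ref{prop:upper} is an instance of their condition on quadratic forms. The surjectivity
of pullback on Chow groups along a $\Gm$-torsor is a standard tool for classifying spaces; see for
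example~\cite{Vi}. The one-parameter subgroup in Proposition~\ref{prop:h4} also occurs
in~\cite[\S4.1]{BR}, and Proposition~\ref{prop:lower}, the easy inclusion, follows~\cite{BR,Ka2,Tr}.
What we add is the direct use of the extension argument to bound the cycle class map, together with
a self-contained computation of $\Hoh^4(\B G,\ZZ)$.

Section~\ref{sec:zero} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:tate} is a supplement. There the same idea recovers the known counterexamples on
smooth projective varieties, and corrects a statement in~\cite{An} about Milnor's operations.

\section{The examples over the complex numbers}\label{sec:zero}

Let $\ell$, $n$ and $G$ be as in Theorem~\ref{thm:main}, and put $N=\binom n2$. The hypothesis on
$n$ gives $\ell^2\mid N$. Cohomology has integer coefficients unless others are shown.

Consider the torus
\[
  T=\{\diag(z,\dots,z,zw):z,w\in\CC^\times\}\subseteq\GL_n .
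\]
Then $\Hoh^*(\B T)=\ZZ[t,s]$, where $t$ and $s$ are the first Chern classes of the characters $z$
and $w$. The character group of $T/\mu_\ell$ has basis $z^\ell,w$, so pullback identifies
$\Hoh^*(\B(T/\mu_\ell))$ with the subring $\ZZ[\ell t,s]$. The total Chern class of $V$ on $\B T$ is
$(1+t)^{n-1}(1+t+s)$, and hence
\begin{equation}\label{eq:chern}
  c_1|_{\B T}=nt+s,\qquad c_2|_{\B T}=Nt^2+(n-1)ts .
\end{equation}

\subsection{$\B(\SL_n/\mu_\ell)$}

\begin{proposition}\label{prop:h4}
Pullback gives an isomorphism $\Hoh^4(\B G)\cong\Hoh^4(\B\SL_n)=\ZZ\cdot c_2$.
\end{proposition}

\begin{proof}
Let $S=T\cap\SL_n$. This is a copy of $\Gm$ with coordinate $z$, and it contains $\mu_\ell$. On
$\B S$ we have $s=-nt$, so $c_2|_{\B S}=-Nt^2$ by~\eqref{eq:chern}. Put
$F=\SL_n/S=G/(S/\mu_\ell)$. Dividing by $\mu_\ell$ maps the first of the fibrations
\[
  F\to\B S\to\B\SL_n,\qquad F\to\B(S/\mu_\ell)\to\B G
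\]
to the second, by the identity on the fiber.

Write $F\to E\to B$ for either one. The fiber is simply connected, so $\Hoh^1(F)=0$ and $\Hoh^2(F)$
is torsion-free. The base is simply connected with finite $\pi_2$. Therefore
$\Hoh^p(B,\Hoh^q(F))=0$ whenever $p,q>0$ and $p+q\leq4$, and the Serre spectral sequence gives an
exact sequence
\[
  0=\Hoh^3(E)\to\Hoh^3(F)\to\Hoh^4(B)\to\Hoh^4(E)\to\Hoh^4(F).
\]
Since $c_2|_{\B S}\neq0$, the first fibration shows that $\Hoh^3(F)=0$. We obtain a commutative
diagram with exact rows
\[
\begin{CD}
  0 @>>> \Hoh^4(\B G)    @>>> \ZZ\cdot\ell^2t^2 @>>> \Hoh^4(F)\\
  @.     @VVV                 @VVV                   @|\\
  0 @>>> \Hoh^4(\B\SL_n) @>>> \ZZ\cdot t^2      @>>> \Hoh^4(F).
\end{CD}
\]
It identifies the pullback map with the inclusion of $\ZZ\cdot\ell^2t^2\cap\ZZ\cdot Nt^2$ in
$\ZZ\cdot Nt^2$. These groups are equal because $\ell^2\mid N$.
\end{proof}

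From now on $c_2$ also denotes the resulting generator of $\Hoh^4(\B G)$.

\subsection{$\B(\GL_n/\mu_\ell)$}

Let $\Gamma=\GL_n/\mu_\ell$. As $\ell\mid n$, the determinant descends to a surjection
$\Gamma\to\Gm$ with kernel $G$.

\begin{proposition}\label{prop:upper}
Every cycle class in $\Hoh^4(\B G)$ is the restriction of a class in $\Hoh^4(\B\Gamma)$, and every
such restriction lies in $\ZZ\cdot\ell c_2$.
\end{proposition}

\begin{proof}
As in the definition of the Chow groups of a classifying space~\cite[\S1]{To}, choose an invariant
open subset $U$ of a representation of $\Gamma$, with complement of large codimension, which is a
$\Gamma$-torsor over a variety $U/\Gamma$. The groups $\CH^2$ and $\Hoh^4$ of $\B\Gamma$ and $\B G$
are those of the smooth varieties $U/\Gamma$ and $U/G$. Now $U/G=(U\times\Gm)/\Gamma$ is the
complement of the zero section in the line bundle $L=(U\times\mathbb{A}^1)/\Gamma$ over $U/\Gamma$
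defined by the determinant. If $Z\subseteq U/G$ is a subvariety of codimension $2$, with closure
$\overline Z$ in $L$, then $\cl(Z)$ is the restriction of
$\cl(\overline Z)\in\Hoh^4(L)=\Hoh^4(\B\Gamma)$. This proves the first assertion.

Let $y\in\Hoh^4(\B\Gamma)$, and write its pullback to $\B\GL_n$ as $ac_2+bc_1^2$ with $a,b\in\ZZ$.
Since $c_1$ vanishes on $\B\SL_n$, we have $y|_{\B G}=ac_2$. By~\eqref{eq:chern}, the coefficient of
$ts$ in the pullback of $y$ to $\B T$ is
\[
  a(n-1)+2bn\equiv-a\pmod\ell .
\]
But $T\to\Gamma$ factors through $T/\mu_\ell$, so this pullback lies in $\ZZ[\ell t,s]$. Hence
$\ell\mid a$.
\end{proof}

\subsection{The class $\ell c_2$}

\begin{proposition}\label{prop:lower}
The class $\ell c_2\in\Hoh^4(\B G)$ is a cycle class.
\end{proposition}

\begin{proof}
Chern classes of representations of $G$ are cycle classes, and the second Chern class is additive
because $\Hoh^2(\B G)=0$. We use $\wedge^\ell V$ and the virtual representation $\psi^\ell V$ with
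character $g\mapsto\operatorname{tr}(g^\ell)$. By Newton's identities, the latter is an integral
combination of tensor products of exterior powers of $V$ of total degree $\ell$. So both descend to
$G$. On the subgroup $\{\diag(z,z^{-1},1,\dots,1)\}$ of $\SL_n$, the characters of $V$,
$\wedge^\ell V$ and $\psi^\ell V$ are, up to additive constants,
\[
  z+z^{-1},\qquad\tbinom{n-2}{\ell-1}(z+z^{-1}),\qquad z^\ell+z^{-\ell}.
\]
Comparing second Chern classes on this subgroup gives
$c_2(\wedge^\ell V)=\binom{n-2}{\ell-1}c_2$ and $c_2(\psi^\ell V)=\ell^2c_2$. In
\[
  \binom{n-2}{\ell-1}=\frac{(n-2)(n-3)\cdots(n-\ell)}{(\ell-1)!}
\]
the only factor divisible by $\ell$ is $n-\ell$, and it is not divisible by $\ell^2$. So the two
coefficients have greatest common divisor $\ell$.
\end{proof}

The three propositions prove Theorem~\ref{thm:main}. For $\SL_8/\mu_2$ the numerical facts used
are $4\mid28$ and $\gcd(6,4)=2$. For $\SL_9/\mu_3$ they are $9\mid36$ and $\gcd(21,9)=3$.

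\section{Consequences for the integral Hodge and Tate conjectures}\label{sec:tate}

To pass to a projective variety one needs an obstruction to algebraicity that depends only on
cohomology. The failure of $c_2$ to extend to $\B\Gamma$ supplies one. Let $\rho$ denote reduction
modulo $\ell$. Recall that the Bockstein $\Q_0$ and Milnor's operation $\Q_1$ are stable
derivations of mod $\ell$ cohomology, of degrees $1$ and $2\ell-1$.

\begin{proposition}\label{prop:milnor}
For $G$ as in Theorem~\ref{thm:main}, the class $\Q_1(\rho c_2)\in\Hoh^{2\ell+3}(\B G,\ZZ/\ell)$ is
non-zero.
\end{proposition}

\begin{proof}
The determinant line bundle on $\B\Gamma$ has a Gysin sequence
\[
  \Hoh^4(\B\Gamma)\to\Hoh^4(\B G)\xrightarrow{\ \partial\ }\Hoh^3(\B\Gamma),
\]
and $\partial c_2\neq0$ by Proposition~\ref{prop:upper}. The operation $\Q_1$ kills the Thom class
of a complex line bundle, since the universal Thom space has no odd cohomology. So $\Q_1$ commutes
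with $\partial$ up to sign, and it suffices to show that $\Q_1(\rho\,\partial c_2)\neq0$.

Let $u\in\Hoh^2(\B\Gamma,\ZZ/\ell)$ classify the central extension $\GL_n\to\Gamma$. The Serre
spectral sequence of $\B\GL_n\to\B\Gamma\to K(\ZZ/\ell,2)$ shows that the integral Bockstein of $u$
generates $\Hoh^3(\B\Gamma)$. Thus $\rho\,\partial c_2$ is a unit multiple of $\Q_0u$.

Let $\zeta$ generate $\mu_\ell$. In $\GL_\ell$, the matrix $\diag(1,\zeta,\dots,\zeta^{\ell-1})$ and
the cyclic permutation matrix have order $\ell$ and commutator $\zeta^{\pm1}$. Repeated along the
diagonal of $\GL_n$, they define a subgroup $(\ZZ/\ell)^2\subseteq\Gamma$. On this subgroup $u$ is
the class of the Heisenberg extension, a unit multiple of $x_1x_2$, where $x_1,x_2$ are the
standard classes of degree $1$. Put $y_i=\Q_0x_i$. Then $\Q_1x_i=y_i^\ell$ and $\Q_1y_i=0$, so
\[
  \Q_1\Q_0(x_1x_2)=y_1y_2^\ell-y_1^\ell y_2\neq0.\qedhere
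\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:milnor} contradicts~\cite[Theorems~2.4 and~2.8]{An}, according to which all
Milnor operations kill $\rho c_2$. The comparison of Postnikov towers made there determines the
$k$-invariant of $\B G$ only after restriction to $K(\ZZ,4)$, so it misses terms involving
$K(\ZZ/\ell,2)$. The main theorem of~\cite{An} does not depend on these statements. As a check for
$\ell=2$, map $\mathrm{SO}_4=(\SL_2\times\SL_2)/\mu_2$ to $\SL_8/\mu_2$ by
$(g,h)\mapsto\diag(g,h,h,h)$. Then $c_2$ restricts to $-p_1\pm e$, where $p_1$ and $e$ are the
Pontryagin and Euler classes. This reduces to $w_2^2+w_4$, and $\Q_1(w_2^2+w_4)=w_3w_4\neq0$.
\end{remark}

The usual approximation argument now gives the counterexamples of~\cite{PY,Ka1}, in the form
stated in~\cite[Theorem~1.2]{An}.

\begin{corollary}
Let $\ell$ be a prime.
\begin{enumerate}
\item There are a smooth projective complex variety $X$ with $\Hoh^4(X,\ZZ)$ torsion-free and a
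class $x\in\Hoh^4(X,\ZZ)$ such that $\ell x$ is a cycle class and $x$ is not.
\item For each prime $p\neq\ell$ there are a smooth projective variety $X$ over $k=\FF_p$ with
$\Hoh^4_{\textup{\'et}}(X_{\bar k},\ZZ_\ell(2))$ torsion-free and a Galois-invariant class $x$ in
this group outside the image of $\CH^2(X_{\bar k})\otimes\ZZ_\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $G$ as in Theorem~\ref{thm:main}, regarded as a split group over $k=\CC$ or $k=\FF_p$. Use
singular cohomology in the first case and $\ell$-adic cohomology over $\bar k$ in the second. We
quote three general facts.
\begin{itemize}
\item The cohomology of $\B G_{\overline{\FF}_p}$ with coefficients in $\ZZ_\ell$ or $\ZZ/\ell$ is
that of $\B G(\CC)$, compatibly with Steenrod operations~\cite[Proposition~8.8]{Fr}.
\item For any $r$ there is a smooth projective $k$-variety $X$ with a map to $\B(G\times\Gm)$ that
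induces an isomorphism on cohomology in degrees at most $r$. This
is~\cite[Theorem~1.3 and \S1.1]{Ek}, with the Bertini theorem of~\cite{Po} when $k$ is finite.
\item On $X_{\bar k}$, Steenrod operations of odd degree kill the mod $\ell$ classes of cycles of
codimension $2$~\cite[Th\'eor\`eme~2.1]{CS}.
\end{itemize}
Choose $r=2\ell+4$ and let $x$ be the pullback of $c_2$ to $X_{\bar k}$. By the K\"unneth formula
and Proposition~\ref{prop:h4}, the degree $4$ cohomology of $X_{\bar k}$ is free of rank $2$. By
Proposition~\ref{prop:milnor} we have $\Q_1(\rho x)\neq0$, so $x$ is not in the image of the cycle
class map. Over $\CC$, the class $\ell x$ is algebraic by Proposition~\ref{prop:lower}. Over
$\FF_p$, the group $\Hoh^4_{\textup{\'et}}(\B G_{\bar k},\ZZ_\ell(2))$ is free of rank $1$ and
contains the non-zero invariant class $c_2(\wedge^\ell V)$. The Galois group therefore acts
trivially on it, and $x$ is invariant.
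\end{proof}

\end{document}
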